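\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\gr{\operatorname{gr}}
\def\id{\operatorname{id}}
\def\red{\operatorname{red}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\Aut{\mathcal{A}ut}
\def\QAut{\mathcal{QA}ut}
\def\CP{\mathbb{CP}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large\bf A short proof of the classification of locally free
sheaves on complex supermanifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{center}
{\bf 1. Introduction}
\end{center}

A holomorphic vector bundle over a complex manifold $(M,\cF)$ can be
given by its sheaf of sections or by its transition functions.
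Passing from the first description to the second turns questions of
classification into questions about $1$-cohomology. This paper deals
with the same passage for a locally free sheaf $\cE$ on a complex
analytic supermanifold $(M,\cO)$.

The ideal generated by the odd functions filters both $\cO$ and
$\cE$. The associated graded objects $(M,\gr\cO)$ and $\gr\cE$, known
as the {\it retracts}, are built from ordinary vector bundles over
$M$. In the complex case they do not determine $\cO$ and $\cE$. Green
\cite{Green} identified the supermanifolds having a prescribed retract
with the orbits of a group on a non-abelian $1$-cohomology set. The
main theorem of Onishchik and Vishnyakova \cite[Theorem 2]{OV} does
the same for locally free sheaves, the supermanifold being allowed to
vary together with the sheaf.

In Section 2 we give a short self-contained proof of both parts of
that theorem, Theorem \ref{main}. The proof rests on two properties
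of the functor $\gr$: it fixes graded automorphisms, and its kernel is
the coefficient sheaf of the cohomology set in question. With these,
the classification is read off from one equation. Green's theorem is
the case $\cE=0$. The same proof gives the classification over a fixed
split supermanifold \cite[Theorem 3]{OV}, Theorem \ref{split}.

Section 3 concerns the principal application of the classification in
\cite{OV}, the Barth -- Van de Ven -- Tyurin Theorem for projective
superspaces \cite[Theorem 5]{OV}. As in \cite{OV}, we deduce it from
the classical theorem. Our deduction needs neither the classification
nor non-abelian cohomology: a single isomorphism is extended from
$\CP^2$, one even or odd coordinate at a time.

Let us compare these arguments with the earlier ones. The proof of the
classification in \cite{OV}, adapted to another filtration in
\cite{V}, is preceded by a computation of the sheaf of graded
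automorphisms. It constructs charts by splitting four exact sequences
and lifting bases, and it invokes Green's theorem. It then compares
cocycles with sheaves in four implications, two for isomorphisms
inducing the identity on the retract and two for arbitrary ones. We
obtain the same bijection, also by gluing, but without the preliminary
computation, the exact sequences, the lifted bases or Green's theorem.
The charts are given by formula (\ref{chart}), and equation
(\ref{iso}) replaces the four implications. For projective
superspaces, \cite{OV} first splits the sheaf on each superspace and
then makes the splittings compatible by solving a second non-abelian
cohomology problem. Our splittings are compatible by construction.

The individual devices are not new. Classification by retracts is due
to Green. The orbit argument is the usual one for the fibres of a map
of non-abelian cohomology sets, cf.\ \cite{Gro}. Correcting an
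isomorphism by its own graded part is a known way to normalize a
splitting of $\cO$, see \cite[Section 2]{CN}. Extension of an
isomorphism from an even hyperplane comes from the standard proof of
Horrocks' criterion \cite[Chapter I, \S 2.3]{OSS}. The work closest to
Section 3 is that of Almeida and Bruzzo \cite{AB}, who prove Horrocks'
criterion on a single $\CP^{n|m}$ by lifting an isomorphism from the
reduction with the help of abelian cohomology.

\medskip

\noindent{\bf Notations.}

\medskip

\begin{tabular}{cl}
$(M,\cF)$ & a complex manifold\\
$(M,\cO)$ & a supermanifold with reduction $(M,\cF)$\\
$\cJ$ & the ideal of $\cO$ generated by $\cO_{\bar 1}$\\
$\Pi$ & change of parity\\
$P=(\cO,\cE)$ & a structure sheaf with a locally free module over it\\
$\cE_{\red}$ & the reduction $\cE/\cJ\cE$\\
$P_{\gr}=(\cO_{\gr},\cE_{\gr})$ & the prescribed retract\\
$\epsilon$ & the class of the unit $1$-cocycle
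\end{tabular}

\bigskip

\begin{center}
{\bf 2. Definitions and classification theorems}
\end{center}

\noindent{\it 2.1 Pairs and their retracts}

\smallskip

Fix a complex manifold $(M,\cF)$. A supermanifold $(M,\cO)$ with this
reduction is given by a sheaf of $\mathbb{C}$-superalgebras $\cO$
locally isomorphic to $\cF\otimes\bigwedge\mathbb{C}^m$, where $m$ is
the odd dimension. By a {\it pair} $P=(\cO,\cE)$ we mean such a sheaf
together with a $\mathbb{Z}_2$-graded $\cO$-module $\cE$ which is
locally free of some rank $r|s$, that is, locally isomorphic to
$\cO^r\oplus\Pi\cO^s$.

An {\it isomorphism of pairs} $f=(\Psi,\Phi):(\cO,\cE)\to(\cO',\cE')$
consists of even isomorphisms $\Psi:\cO\to\cO'$ of sheaves of algebras
and $\Phi:\cE\to\cE'$ of sheaves of vector spaces, such that
$\Phi(av)=\Psi(a)\Phi(v)$. These are the {\it quasi-isomorphisms} of
\cite{OV}.\footnote{In \cite{OV} invertibility, and later preservation
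of the grading, are required of $\Phi$ only. For sheaves of the same
non-zero rank this makes no difference. Indeed, $\Phi$ takes a local
homogeneous basis to a generating system of the same size, hence to a
basis, and in these bases it acts as $\Psi$ on each coordinate. Note
also that $\Psi$ always induces the identity on $\cO/\cJ=\cF$, because
the value $a(x)$ is the only constant $c$ for which the germ of $a-c$
at $x$ is not invertible.}
We write $[P]$ for the isomorphism class of $P$. By the definitions,
two pairs of the same odd dimension and rank are locally isomorphic.

The {\it retract} of $P$ is the $\mathbb{Z}$-graded pair
$\gr P=(\gr\cO,\gr\cE)$ with components
$$
\gr\cO_p=\cJ^p/\cJ^{p+1},\qquad
\gr\cE_p=\cJ^p\cE/\cJ^{p+1}\cE\simeq\gr\cO_p\otimes_{\cF}\cE_{\red},
\qquad p\ge 0.
$$
It has the same odd dimension and rank as $P$. An isomorphism $f$ of
pairs preserves the powers of $\cJ$, and so induces a graded
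isomorphism $\gr f$ of the retracts. The operation $f\mapsto\gr f$
commutes with composition and with restriction to open sets.

Fix locally free $\cF$-modules $\cG$ and
$\cS=\cS_{\bar 0}\oplus\cS_{\bar 1}$ of finite rank, and put
$$
\cO_{\gr}=\bigwedge\cG,\qquad
\cE_{\gr}=\cO_{\gr}\otimes_{\cF}\cS,\qquad
P_{\gr}=(\cO_{\gr},\cE_{\gr}),
$$
with $\cG$ in degree $1$ and $\cS$ in degree $0$. We write
$\gr P\simeq P_{\gr}$ if there is a graded isomorphism between these
pairs. The $p$-th term of the filtration of $P_{\gr}$ is the sum of
its components of degree $\ge p$. Therefore
\begin{equation}\label{idem}
\gr P_{\gr}=P_{\gr},\qquad
\gr b=b\ \text{ for any local graded automorphism $b$ of $P_{\gr}$.}
\end{equation}

Let $\QAut\,\cE_{\gr}$ be the sheaf of automorphisms of the pair
$P_{\gr}$, and let $\QAut_0\cE_{\gr}$ be the subsheaf of graded ones.
The subsheaf $\QAut_{(1)(2)}\cE_{\gr}$ consists of those $(\Psi,\Phi)$
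for which
\begin{equation}\label{cong}
\Psi(a)\equiv a\bmod\cJ^2,\qquad
\Phi(v)\equiv v\bmod\cJ\cE_{\gr}
\qquad(a\in\cO_{\gr},\ v\in\cE_{\gr}).
\end{equation}

\begin{lemma}\label{ker}
A section $f$ of $\QAut\,\cE_{\gr}$ lies in $\QAut_{(1)(2)}\cE_{\gr}$
if and only if $\gr f=\id$.
\end{lemma}

\noindent Proof. The even and odd parts of $\cO_{\gr}/\cJ^2$ are $\cF$
and $\cG$, and $\Psi$ preserves parity. Thus (\ref{cong}) says exactly
that $\gr f$ is the identity on $\cF$, $\cG$ and $\cS$. These sheaves
generate $P_{\gr}$. $\Box$

\bigskip

\noindent{\it 2.2 Locally free sheaves with a prescribed retract}

\smallskip

We abbreviate
$$
\cN=\QAut_{(1)(2)}\cE_{\gr},\qquad B=H^0(M,\QAut_0\cE_{\gr}).
$$
A $1$-cocycle on an open cover $(U_i)$ is a family $g=(g_{ij})$ with
$g_{ij}\in\cN(U_i\cap U_j)$ and $g_{ij}g_{jk}=g_{ik}$. Two cocycles
$g$ and $h$ have the same class in $H^1(M,\cN)$ if on some common
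refinement $h_{ij}=u_ig_{ij}u_j^{-1}$ with $u_i\in\cN(U_i)$. By Lemma
\ref{ker} the subsheaf $\cN$ is normal, so $B$ acts on $H^1(M,\cN)$ by
conjugation.

For $\cS=0$ a pair is just a supermanifold, and $\cN$ and $B$ are
denoted by $\Aut_{(2)}\cO_{\gr}$ and $H^0(M,\Aut_0\cO_{\gr})$. For any
$\cS$, the homomorphism $F(\Psi,\Phi)=\Psi$ induces a map
$$
\widetilde F:H^1(M,\cN)/B\longrightarrow
H^1(M,\Aut_{(2)}\cO_{\gr})/H^0(M,\Aut_0\cO_{\gr}).
$$

\begin{theorem}[Onishchik -- Vishnyakova]\label{main}
1) There is a bijection
$$
\{[P]\mid\gr P\simeq P_{\gr}\}
\stackrel{1:1}{\longleftrightarrow}
H^1(M,\QAut_{(1)(2)}\cE_{\gr})/H^0(M,\QAut_0\cE_{\gr}).
$$
The class $\epsilon$ is a fixed point of the action and corresponds to
$[P_{\gr}]$.

2) Let $a\in H^1(M,\Aut_{(2)}\cO_{\gr})/H^0(M,\Aut_0\cO_{\gr})$, and
let $(M,\cO)$ be a supermanifold corresponding to $a$ by part 1) with
$\cS=0$. Then the bijection of part 1) restricts to a bijection
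$$
\{[(\cO',\cE)]\mid\gr(\cO',\cE)\simeq P_{\gr},\ \cO'\simeq\cO\}
\stackrel{1:1}{\longleftrightarrow}\widetilde F^{-1}(a).
$$
\end{theorem}

\noindent Proof. For a cocycle $g$ with values in $\cN$, let $P_g$ be
the pair glued from the pieces $P_{\gr}|_{U_i}$ by the maps $g_{ij}$.
It is characterized up to isomorphism by having charts
$\delta_i:P_g|_{U_i}\to P_{\gr}|_{U_i}$ with
$\delta_i\delta_j^{-1}=g_{ij}$. In particular, refining the cover does
not change $[P_g]$. Since $\gr g_{ij}=\id$, the maps $\gr\delta_i$
agree on overlaps, so $\gr P_g\simeq P_{\gr}$.

\smallskip

{\it Every pair with retract $P_{\gr}$ is obtained in this way.} Let
$\tau:\gr P\to P_{\gr}$ be a graded isomorphism. Then $P$ and
$P_{\gr}$ have the same odd dimension and rank, so on some cover there
are isomorphisms $c_i:P|_{U_i}\to P_{\gr}|_{U_i}$. Choose them
arbitrarily and put
\begin{equation}\label{chart}
\delta_i=\bigl(\tau\circ(\gr c_i)^{-1}\bigr)\circ c_i.
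\end{equation}
The first factor is a graded automorphism of $P_{\gr}|_{U_i}$, so
(\ref{idem}) gives $\gr\delta_i=\tau$. By Lemma \ref{ker} the cocycle
$g_{ij}=\delta_i\delta_j^{-1}$ takes values in $\cN$, and
$P\simeq P_g$.

\smallskip

{\it Isomorphism classes are orbits.} Let $g$ and $h$ be cocycles with
values in $\cN$, written on a common cover. In the charts, an
isomorphism $P_g\to P_h$ is the same thing as a family of
automorphisms $f_i$ of $P_{\gr}|_{U_i}$ such that
\begin{equation}\label{iso}
h_{ij}=f_i\,g_{ij}\,f_j^{-1}.
\end{equation}
Applying $\gr$ to (\ref{iso}) gives $\gr f_i=\gr f_j$ on
$U_i\cap U_j$. So for any solution the maps $\gr f_i$ glue to an
element $b\in B$, and $f_i=u_ib$ with $u_i\in\cN(U_i)$ by (\ref{idem})
and Lemma \ref{ker}. Consequently (\ref{iso}) is solvable if and only
if
$$
h_{ij}=u_i\,(b\,g_{ij}\,b^{-1})\,u_j^{-1}
\quad\text{for some } b\in B,\ u_i\in\cN(U_i).
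$$
This holds on every common refinement. Hence $P_g\simeq P_h$ if and
only if the classes of $g$ and $h$ lie in one $B$-orbit. The unit
cocycle is fixed by conjugation and glues to $P_{\gr}$. This proves 1).

\smallskip

The structure sheaf of $P_g$ is glued by the cocycle $F(g)$. By 1)
with $\cS=0$, it is isomorphic to $\cO$ if and only if the orbit of
the class of $F(g)$ is $a$. This proves 2). $\Box$

\medskip

Part 1) for $\cS=0$ is Green's theorem, which has thus been proved
along the way.

\bigskip

\noindent{\it 2.3 Locally free sheaves on a fixed split supermanifold}

\smallskip

Now let $\cO=\cO_{\gr}$, and write $[\cE]_{\id}$ for the class of a
locally free sheaf $\cE$ under even $\cO$-linear isomorphisms. Let
$\Aut^{\cO}_{(1)}\cE_{\gr}\subset\cN$ and
$\Aut^{\cO}_0\cE_{\gr}\subset\QAut_0\cE_{\gr}$ be the subsheaves
defined by $\Psi=\id$.

\begin{theorem}[Onishchik -- Vishnyakova]\label{split}
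There is a bijection
$$
\{[\cE]_{\id}\mid\gr\cE\simeq\cE_{\gr}\}
\stackrel{1:1}{\longleftrightarrow}
H^1(M,\Aut^{\cO}_{(1)}\cE_{\gr})/H^0(M,\Aut^{\cO}_0\cE_{\gr}),
$$
where $\simeq$ denotes isomorphism of graded $\cO$-modules. The class
$\epsilon$ is a fixed point of the action.
\end{theorem}

\noindent Proof. In the proof of part 1) above, admit only
isomorphisms with $\Psi=\id$. They are closed under composition,
inversion and $\gr$, and gluing by them leaves $\cO$ unchanged. The
map $\tau$ is of this kind by hypothesis. The $c_i$ can be chosen of
this kind, since $\cE$ and $\cE_{\gr}$ are locally free $\cO$-modules
of equal rank. The proof therefore applies word for word. $\Box$

\bigskip

\begin{center}
{\bf 3. Locally free sheaves on projective superspaces}
\end{center}

\noindent{\it 3.1 Extension from a hyperplane}

\smallskip

Let $\cL(d)$ be the line bundle of degree $d$ on $\CP^n$. We use the
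following standard facts \cite[Chapter I, \S 1]{OSS}. Every line
bundle on $\CP^n$ is isomorphic to some $\cL(d)$, the global sections
of $\cL(d)$ are the homogeneous polynomials of degree $d$, and
$H^1(\CP^n,\cL(d))=0$ for all $d$ if $n\ge2$.

The projective superspace $\CP^{n|k}$ has reduction $\CP^n$, structure
sheaf $\cO=\bigwedge(\cL(-1)^{\oplus k})$ and homogeneous coordinates
$z_0,\dots,z_n,\zeta_1,\dots,\zeta_k$. The standard embeddings of
smaller projective superspaces are obtained by setting the last even
and odd coordinates equal to zero. For an $\cO$-module $\cH$ we put
$\cH(d)=\cH\otimes_{\cF}\cL(d)$, and $\cH|_Y$ denotes its pullback as
a module to a subsupermanifold $Y$.

We say that a locally free sheaf $\cH$ has {\it split reduction} if
the even and odd parts of $\cH_{\red}$ are direct sums of line
bundles. In this case the finite filtration $\cJ^p\cH$ has the
quotients $\bigwedge^p(\cL(-1)^{\oplus k})\otimes\cH_{\red}$, which
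are again sums of line bundles. Hence
\begin{equation}\label{van}
H^1(\CP^n,\cH)=0\quad
\text{if $n\ge2$ and $\cH$ has split reduction.}
\end{equation}

\begin{lemma}\label{ext}
Let $\cV$ and $\cE$ be locally free sheaves with split reduction on
$\CP^{n|k}$, $n\ge2$. Let $Y$ be the hyperplane $t=0$, where $t=z_n$
or $t=\zeta_k$. Then every isomorphism $\cV|_Y\to\cE|_Y$ extends to an
isomorphism $\cV\to\cE$.
\end{lemma}

\noindent Proof. The sheaf $\cH=\mathcal{H}om_{\cO}(\cV,\cE)$ of
homomorphisms of both parities is locally free with split reduction.
Define $\cK$ by the exact sequence
$$
0\to\cK\to\cH\to\cH|_Y\to0.
$$
Multiplication by $t$ maps $\cH(-1)$ onto $\cK$. An even coordinate is
not a zero divisor, and the annihilator of an odd coordinate is the
ideal it generates. Thus, up to parity,
$$
\cK\simeq\cH(-1)\ \text{ if }t=z_n,\qquad
\cK\simeq\cH(-1)|_{\CP^{n|k-1}}\ \text{ if }t=\zeta_k.
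$$
In both cases $H^1(\CP^n,\cK)=0$ by (\ref{van}). So the given
isomorphism lifts to a global section of $\cH$. The even part
$f:\cV\to\cE$ of this section is also a lift.

The reduction $f_{\red}$ is a map of vector bundles of equal rank on
$\CP^n$. Its determinant is a homogeneous polynomial without zeros on
the reduction of $Y$, which contains a projective line. It is
therefore a non-zero constant. Thus $f$ is invertible modulo the
nilpotent ideal $\cJ$, and hence invertible. $\Box$

\bigskip

\noindent{\it 3.2 Splitting over a tower of projective superspaces}

\smallskip

We need the classical theorem only in the following form, see
\cite{BV,Tyurin,Sato}. A short proof is given in \cite{CT}.

\begin{theorem}[Barth -- Van de Ven -- Tyurin]\label{BVT}
Let $E_n$, $n\ge1$, be holomorphic vector bundles of finite rank on
$\CP^n$ such that $E_{n+1}|_{\CP^n}\simeq E_n$. Then each $E_n$ is a
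direct sum of line bundles.
\end{theorem}

Let $k_1\le k_2\le\ldots$ be non-negative integers. Consider the tower
$X_1\subset X_2\subset\ldots$ of standard embeddings, where
$X_n=\CP^{n|k_n}$ has the structure sheaf $\cO_n$. A {\it collection}
is a sequence of locally free sheaves $\cE_n$ of finite rank on $X_n$
with identifications $\cE_{n+1}|_{X_n}=\cE_n$. An isomorphism of
collections is a sequence of isomorphisms $f_n$ such that
$f_{n+1}|_{X_n}=f_n$.

\begin{theorem}[Onishchik -- Vishnyakova]\label{tower}
For any collection $\{\cE_n\}$ of rank $r|s$ there are integers
$a_1,\dots,a_r,b_1,\dots,b_s$, independent of $n$, such that
$\{\cE_n\}$ is isomorphic to the collection
$$
\cV_n=\bigoplus_{i=1}^r\cO_n(a_i)\oplus
\bigoplus_{j=1}^s\Pi\cO_n(b_j).
$$
In particular, it is a direct sum of collections of rank $1|0$ or
$0|1$.
\end{theorem}

\noindent Proof. Theorem \ref{BVT}, applied to the even and to the odd
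parts of the sheaves $(\cE_n)_{\red}$, shows that every $\cE_n$ has
split reduction. Choose $a_i$, $b_j$ and an isomorphism
$(\cV_2)_{\red}\to(\cE_2)_{\red}$ of sheaves on $\CP^{2|0}$. Refine
the chain
$$
\CP^{2|0}\subset X_2\subset X_3\subset\ldots
$$
so that each step adds one coordinate: from $X_n$ pass to
$\CP^{n+1|k_n}$, and then add the odd coordinates one by one. On each
member $\CP^{n|k}$ of the refined chain, the restrictions of $\cV_n$
and $\cE_n$ have split reduction. By Lemma \ref{ext} the chosen
isomorphism extends from each member to the next. We obtain
isomorphisms $f_n:\cV_n\to\cE_n$, $n\ge2$, each extending the previous
one. Finally, put $f_1=f_2|_{X_1}$. $\Box$

\begin{thebibliography}{99}

\bibitem{AB} C.~Almeida, U.~Bruzzo, {\it Splitting of supervector
bundles on projective superspaces}, arXiv:2501.10765.

\bibitem{BV} W.~Barth, A.~Van de Ven, {\it A decomposability criterion
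for algebraic 2-bundles on projective spaces}, Invent. Math. {\bf 25}
(1974), 91--106.

\bibitem{CT} I.~Coand\u{a}, G.~Trautmann, {\it The splitting criterion
of Kempf and the Babylonian tower theorem}, Comm. Algebra {\bf 34}
(2006), 2485--2488.

\bibitem{CN} M.~Corr\^ea, S.~Noja, {\it Formal moduli and the
splitting theory of supermanifolds}, arXiv:2605.03166.

\bibitem{Green} P.~Green, {\it On holomorphic graded manifolds}, Proc.
Amer. Math. Soc. {\bf 85} (1982), 587--590.

\bibitem{Gro} A.~Grothendieck, {\it A general theory of fibre spaces
with structure sheaf}, University of Kansas, 1955.

\bibitem{OSS} C.~Okonek, M.~Schneider, H.~Spindler, {\it Vector
bundles on complex projective spaces}, Progress in Mathematics 3,
Birkh\"auser, 1980.

\bibitem{OV} A.L.~Onishchik, E.G.~Vishnyakova, {\it Locally free
sheaves on complex supermanifolds}, Transform. Groups {\bf 18} (2013),
483--505. Theorem numbers refer to arXiv:1110.3908.

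\bibitem{Sato} E.~Sato, {\it On the decomposability of infinitely
extendable vector bundles on projective spaces and Grassmann
varieties}, J. Math. Kyoto Univ. {\bf 17} (1977), 127--150.

\bibitem{Tyurin} A.N.~Tyurin, {\it Finite dimensional vector bundles
over infinite varieties}, Math. USSR Izv. {\bf 10} (1976), 1187--1204.

\bibitem{V} E.G.~Vishnyakova, {\it A classification theorem and a
spectral sequence for a locally free sheaf cohomology of a
supermanifold}, arXiv:1110.3912.

\end{thebibliography}

\end{document}
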